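# The sixth canonical map of a threefold with $p_g=2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, computer-free proof of the theorem of Chen, Hu and Penegini on threefolds of general type with $p_g=2$. Their exceptional set of 263 weighted baskets can be taken to be empty. In fact the sixth canonical map is non-birational exactly when the canonical model lies in one of three families of weighted hypersurfaces.

## 1. Results

Let $X$ be a minimal complex projective threefold of general type with $p_g=2$. Write $\varphi_m$ for its pluricanonical maps and $P_m$ for its plurigenera. Choose a resolution $\pi:X'\to X$ on which $|K_X|$ induces a fibration $g:X'\to\Gamma$ whose fibres have simple normal crossing support. Put $K=K_{X'}$, let $F$ be a general fibre, and set $D=\pi^*K_X|_F$.

An *$(a,b)$-surface* is one whose minimal model has $K^2=a$ and $p_g=b$. If $F$ is a $(1,2)$-surface, let $C$ be a general genus 2 curve of its canonical pencil and put $\xi=D\cdot C$. The numbers $D^2$ and $\xi$ are the canonical degrees $\deg_c(\mathcal S)$ and $\deg_c(\mathcal C)$ of [CHP].

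**Theorem A.** *The map $\varphi_6$ is non-birational if and only if one of the following holds:*

* *(a) $F$ is a $(2,3)$-surface and $D^2=\frac12$;*
* *(b) $F$ is a $(1,2)$-surface and $\xi\in\{\frac23,\frac45\}$;*
* *(c) $F$ is a $(1,2)$-surface, $\xi=1$, $D^2=\frac12$, and $P_2=5$ or $P_4=14$.*

**Theorem B.** *The map $\varphi_6$ is non-birational if and only if the canonical model of $X$ is a hypersurface $z^2=f(x,y,u,w)$ of one of the types*
$$X_{14}\subset\mathbb P(1,1,2,2,7),\qquad X_{16}\subset\mathbb P(1,1,2,3,8),\qquad X_{26}\subset\mathbb P(1,2,3,5,13).$$

### Previous work and what is new

M. Chen proved that $K_X^3\ge\frac13$, and that $\varphi_7$ is non-birational exactly when $F$ is a $(1,2)$-surface with $\xi=\frac23$ [C1, C2]. Chen, Hu and Jiang showed that volume $\frac13$ forces the canonical model $X_{16}$ [CHJ].

The best previous result on $\varphi_6$ that I know is the main theorem of Chen, Hu and Penegini [CHP]. It says that (a), (b) and (c) each imply non-birationality. It also says that any other $X$ with non-birational $\varphi_6$ has $(1,2)$-fibres and weighted basket in an explicit set $\mathbb S_2$ of 263 elements. Their proof, the only one I know, bounds $P_2,\dots,P_6$ and the volume through several dozen cases, and then enumerates baskets by computer.

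Theorem A is their theorem with $\mathbb S_2=\varnothing$. This sharpening, Theorem B and the method are new. We select one component in each fibre of $g$ and read the equation of the generic fibre along it. A single inequality, (7) below, shows that the equation is integral at every point of $\Gamma$ except possibly one. We treat that point and glue the local equations.

The first reduction in §2 and the sufficiency arguments in §8 follow ideas of [C1, CHP], and are proved here. The description of valuations by discs is classical [Be]. Fibrewise weighted equations for $(1,2)$-surfaces also underlie [CP].

### Standard results used

**(T1)** [Bo, Ho] On a surface of general type, the $m$-canonical map is birational for $m\ge5$. If $p_g>0$, so is the tricanonical map, except on $(1,2)$- and $(2,3)$-surfaces. These are regular, with canonical model $\zeta^2=h(x_0,x_1,x_2)$ in $\mathbb P(1,1,2,5)$ and $\mathbb P(1,1,1,4)$ respectively. In the first case $h$ contains $x_2^5$.

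**(T2)** [K1, K2] The bundles $g_*\omega_{X'/\Gamma}^{\otimes m}$ are nef. If $\Gamma=\mathbb P^1$, then $H^0(m(K+F))\to H^0(mK_F)$ is onto for $m\ge2$.

**(T3)** [C1, Theorem 1.4] $K_X^3\ge\frac13$.

**(T4)** [FKL, Theorem A] Subtracting a nonzero effective $\mathbb Q$-divisor from a nef and big one strictly lowers the volume.

**(T5)** [R] There is a basket of coprime pairs $(b,r)$ with $0<b\le r/2$ such that, for $m\ge2$,
$$P_m=\frac{m(m-1)(2m-1)}{12}K_X^3-(2m-1)\chi(\mathcal O_X)+\sum_{(b,r)}\sum_{j=1}^{m-1}\frac{\overline{jb}\,(r-\overline{jb})}{2r}.$$
Bars denote residues modulo $r$.

## 2. The generic fibre

In §§2–7 we assume that $\varphi_6$ is not birational.

First, $\Gamma=\mathbb P^1$. A nef bundle on $\Gamma$, twisted by a line bundle of degree greater than $\deg K_\Gamma$, has no $H^1$. So if $\Gamma$ has genus at least 2, then $H^0(6K)$ surjects onto the sections of $6K$ on two general fibres. If $\Gamma$ has genus 1, then $K\ge g^*G$ with $\deg G\ge2$. In that case $|6g^*G|$ separates fibres and $H^0(5K+g^*G)\to H^0(5K_F)$ is onto. Either way $\varphi_6$ would be birational.

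Now $6K\ge3(K+F)$, so by (T1) and (T2), $F$ is a $(1,2)$- or $(2,3)$-surface.

Choose a basis $\Omega,t\Omega$ of $H^0(K)$ with $\Omega$ vanishing on $F$, and put $k=\mathbb C(t)$. Write the canonical model of the generic fibre over $k$ as in (T1), with $x_0=\Omega/dt$. Put $u=x_1/x_0$, and $w=x_2/x_0^2$ or $x_2/x_0$ respectively. Define $v$ by
$$\Omega=\frac{dt\wedge du\wedge dw}{v}.\tag{1}$$
By the residue formula, $v$ is a $k^*$-multiple of $\zeta/x_0^5$ or $\zeta/x_0^4$. So $v^2=f\in k[u,w]$. In the $(1,2)$ case, $f$ is a quintic in $w$ with distinct roots, and its coefficient of $w^{5-i}$ has degree at most $2i$ in $u$.

By (T2), the function field of the image of $\varphi_6$ contains $t,u,w$. Hence no $k^*$-multiple of $\theta=v\Omega^6$ is regular. On the generic fibre, $\theta$ is the regular form $x_0\zeta$ or $x_0^2\zeta$, up to $k^*$.

For each $a\in\mathbb P^1$, choose a component $E_a$ of $g^*a$ that minimizes $\operatorname{ord}_E\theta/\operatorname{mult}_E(g^*a)$. Let $p_a$ be its multiplicity. Then
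$$\sum_a\left\lfloor\frac{\operatorname{ord}_{E_a}\theta}{p_a}\right\rfloor\le-1,\tag{2}$$
since otherwise some $k^*$-multiple of $\theta$ would be regular. Other choices of $\Omega,t,u,w$ change $\theta$ only by a factor in $k^*$, so the $E_a$ can be kept fixed.

## 3. Choosing coordinates

Let $N$ be the reduced sum of all fibre components other than the $E_a$.

**Lemma 1.** *The map $H^0(K+F+N)\to H^0(K_F)$ is onto.*

*Proof.* The connecting map $H^0(K_F)\to H^1(K+N)$ factors through $H^1(K)$. By Serre duality it suffices to show that $H^2(\mathcal O_{X'})\to H^2(\mathcal O_N)$ is injective. By Hodge symmetry it suffices to exclude a holomorphic 2-form $\eta\ne0$ that restricts to zero on every component of $N$.

Suppose $\eta$ is such a form. For a divisor $B$ put $I(B)=\int_B\eta\wedge\bar\eta$. This depends only on the class of $B$, and is nonnegative when $B$ is effective. Since $F$ has no holomorphic 1-forms, $\eta|_F\ne0$. Thus
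$$0<I(F)=p_aI(E_a)\le I(K).$$
Also $dt\wedge\eta$ is a nonzero section of $K+2F$ vanishing on $\sum(p_a-1)E_a$. Hence
$$\sum(p_a-1)I(E_a)\le I(K)+2I(F).$$
Together with (2), this shows that the vertical part of $\operatorname{div}\theta$ has $I\le I(K)+I(F)\le2I(K)$.

The involution $v\mapsto-v$ acts by $-1$ on $H^0(K_F)$. Restriction of 2-forms to $F$ is injective, so it also acts by $-1$ on $\eta$. A horizontal divisor on which $\zeta$ vanishes is either fixed pointwise by this involution, or is exceptional over the canonical model of the generic fibre and hence uniruled. In both cases $\eta$ restricts to zero on it.

The remaining horizontal zeros of $\theta$ come from $x_0$ or $x_0^2$, and contribute at most $2I(K)$. Therefore $6I(K)\le4I(K)$, a contradiction. ∎

So we may choose $u$ with $u\Omega\in H^0(K+F+N)$. In the $(2,3)$ case we choose $w$ in the same way.

To treat all points of $\mathbb P^1$ alike, put $c=2$ for now and introduce the rational pluricanonical forms
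$$U=u\Omega^2,\qquad W=w\Omega^c,\qquad Z=v\Omega^{5+c}.$$
Then $Z^2=\Phi$, where $\Phi$ is homogeneous of degree $10+2c$. It is a polynomial in $U,W$ whose coefficients are homogeneous rational functions of $\Omega,t\Omega$.

For each $a$, choose a basis $\Omega_a,t_a\Omega_a$ of $H^0(K)$ with $t_a(a)=0$, related to $\Omega,t\Omega$ by a matrix of determinant 1. Set
$$u_a=U/\Omega_a^2,\qquad w_a=W/\Omega_a^c,\qquad v_a=Z/\Omega_a^{5+c},\qquad f_a=v_a^2.$$
Formula (1) holds in these coordinates. The form $u_a\Omega_a$ is regular along $E_a$, and so is $w_a\Omega_a$ in the $(2,3)$ case.

Put $n_a=\lfloor\operatorname{ord}_{E_a}(v_a\Omega_a^6)/p_a\rfloor$. We have $v_a\Omega_a^6=\theta\cdot\Omega/\Omega_a$. The function $\Omega/\Omega_a$ has a simple zero at $a$ when $a=g(F)$, and is otherwise a unit at $a$. So (2) becomes
$$\sum_a n_a\le0.\tag{3}$$

## 4. The local inequality

Fix $a$ and drop it from the notation. Put
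$$L=\mathbb C(t,u),\qquad d=-\frac{\operatorname{ord}_E}{p},\qquad o=\frac{\operatorname{ord}_E\Omega}{p}.$$
Thus $d$ measures pole order, with $d(t)=-1$, $o\ge0$ and $d(u)\le o$. Extend $d$ to an algebraic closure. Discs and their radii are measured by $d$, so radii may be negative.

Since $d$ is divisorial, each step of $k\subset L\subset L(w)$ raises the transcendence degree of the residue field by one. At each step, factor an element with transcendental residue into linear factors. This gives $u_0\in\bar k$, $w_0\in\bar L$ and $\beta,\gamma\in\mathbb Q$ such that
$$\tilde u=t^\beta(u-u_0),\qquad\tilde w=t^\gamma(w-w_0)$$
are units with algebraically independent residues. Consequently
$$d\Big(\sum h_j(w-w_0)^j\Big)=\max_j\big(d(h_j)+j\gamma\big)\qquad(h_j\in\bar L),\tag{4}$$
and similarly for $u$ over $\bar k$. In particular $\beta\le d(u)$ and $\gamma\le d(w)$.

On a finite cover where it is defined, $\frac{dt}{t}\wedge d\tilde u\wedge d\tilde w$ has exactly a simple pole along the chosen divisor over $E$. For a 3-form, the ratio $(1+\operatorname{ord})/\operatorname{ord}(t)$ is unchanged by finite covers. Hence
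$$1+\operatorname{ord}_E(dt\wedge du\wedge dw)=p(1-\beta-\gamma).$$
This, with the same calculation for $dt\wedge du$ on $L$, shows that $\beta,\gamma\in\frac1p\mathbb Z$. From (1) we obtain
$$d(f)=2\Big(o+\beta+\gamma-1+\frac1p\Big),\qquad n_a=\lceil5o-\beta-\gamma\rceil.\tag{5}$$

**The $(2,3)$ case.** Here $\beta,\gamma\le o$, so $n_a\ge0$. By (3), every $n_a$ is zero, which forces $o=\beta=\gamma=0$. We may then take $u_0=w_0=0$, and $d(f)\le0$ says that the coefficients of $f$ are regular at $a$. So $\Phi$ is a polynomial of degree 14, and $X$ is birational to a hypersurface of degree 14 in $\mathbb P(1,1,2,2,7)$. We return to it in §7.

**The $(1,2)$ case.** Multiply $W$, and hence $Z$, by a homogeneous rational function of $\Omega,t\Omega$ having order $-n_a$ at each $a$. Now every $n_a$ is zero, and by (3) the new weight $c$ of $W$ is at least 2. Let $e_a$ be the order at $a$ of the coefficient of $W^5$ in $\Phi$. By homogeneity,
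$$\sum_a e_a=10-3c\le4.\tag{6}$$

Let $w_1,\dots,w_5\in\bar L$ be the roots of $f$. We will twice use the following fact.

> $(*)$ For a rank one valuation of $L$ trivial on $\mathbb C$, every open or closed disc in $\bar L$ that contains at least three of the five roots contains a point of $L$.

Indeed, an automorphism of $\bar L/L$ preserving the valuation maps the disc to a disc sharing a root with it, hence to itself. The mean of the roots in the disc therefore lies in the henselization of $L$, in which $L$ is dense.

For any radius $\gamma'$ put
$$\|f\|_{\gamma'}=-e+\sum_i\max\big(\gamma',d(w_i-w_0)\big).$$
This is the value given by (4) with $\gamma'$ in place of $\gamma$. Replace $\gamma$ by the largest $\gamma'\ge\gamma$ in $\frac1p\mathbb Z$ for which
$$\|f\|_{\gamma'}\le2\Big(o+\beta+\gamma'-1+\frac1p\Big).$$
It exists by (5) and because $\|f\|_{\gamma'}\ge5\gamma'-e$.

The inequality fails at $\gamma+\frac1p$, so the open disc of that radius about $w_0$ contains at least three roots. By $(*)$ it contains some $w_*\in L$. Now $d(w-w_*)$ lies in $\frac1p\mathbb Z$ and is less than $\gamma+\frac1p$, so it is at most $\gamma$. We may therefore take $w_0=w_*\in L$.

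Put $\lambda=o-\beta$ and $\mu=\beta+\gamma-5o$. Then $o,\lambda,\mu$ are nonnegative elements of $\frac1p\mathbb Z$, and
$$\gamma=4o+\lambda+\mu,\qquad 5\gamma-e\le\|f\|_\gamma\le12o+2\mu-2+\frac2p.$$
This gives the key inequality
$$\boxed{\,e\ge2-\frac2p+8o+5\lambda+3\mu\,}\tag{7}$$

Call $a$ *good* if $f\in\mathbb C[t,u]_{(t)}[w-w_0]$ for some $w_0\in L$. If $o=\lambda=\mu=0$, then $\beta=\gamma=0$, $d(u)\le0$ and $\|f\|_0\le0$, so $a$ is good. Otherwise (7) gives $e\ge3$.

All $e_a$ are nonnegative by (7). So (6) leaves two possibilities:

* every point is good, and $c\in\{2,3\}$;
* $c=2$, and exactly one point is not good; there $e\in\{3,4\}$.

## 5. The exceptional point

**Lemma 2.** *Suppose $a$ is not good, and use the coordinates at $a$. Then one of the following holds.*

1. *After replacing $W$ by $(t\Omega)W$, so that $c=3$, every point is good.*
2. *After subtracting a constant from $u$, there is a pair $(q,l)\in\{(2,1),(3,1),(5,2)\}$ such that*
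$$f=\sum f_j(w-w_0)^j,\qquad w_0\in L,\qquad\nu(f_j)\ge jl+2q-2.\tag{8}$$
*Here $\nu$ is the monomial valuation of $L$ with $\nu(t)=q$ and $\nu(u)=l$.*

*Proof.* The replacement in 1 keeps the other points good. At $a$, the new quintic has roots $tw_i$, and its leading coefficient has order $e-3$. Let $d_0$ be minus the valuation of the ring $\mathbb C[t,u]_{(t)}$, extended to $\bar L$.

*Step 1: comparing $d$ and $d_0$.* For $u'\in\bar k$ we have
$$\max(0,d(u'))\le\max(\beta,d(u'-u_0))+\lambda,$$
because $d(u_0)\le o=\beta+\lambda$ and $o\ge0$. Factoring into linear factors gives
$$d_0(h)\le d(h)+\lambda\deg h\qquad(h\in k[u]).\tag{9}$$

With distinct indices, put
$$\delta_1=\max d(w_i-w_j),\qquad\delta_2=\max d\big((w_i-w_j)(w_m-w_n)\big).$$
The definition of $\|f\|_\gamma$ gives $\delta_1\le\|f\|_\gamma+e-4\gamma$ and $\delta_2\le\|f\|_\gamma+e-3\gamma$. Let $\delta_1',\delta_2'$ be the corresponding numbers for $d_0$ and the roots $tw_i$.

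The differences $w_i-w_j$ are the roots of a monic polynomial over $k[u]$ whose $s$-th coefficient has degree at most $2s$. For the products, the bound is $4s$. The largest pole order of a root of a monic polynomial is the maximum over $s$ of $1/s$ times the pole order of its $s$-th coefficient. So (9) yields
$$\delta_1'\le\delta_1+2\lambda-1\le e-3+\frac2p-4o-2\lambda-2\mu\le e-3,$$
$$\delta_2'\le\delta_2+4\lambda-2\le\frac2p+\lambda-\mu.\tag{10}$$

*Step 2: if $\delta_2'<\frac45$, then 1 holds.* Let $\rho$ be the least radius of a closed $d_0$-disc containing four of the new roots. By $(*)$ it has a centre in $L$. Expand the new quintic about this centre. On each nonzero coefficient, $d_0$ is an integer bounded by
$$3-e+4\max(\rho,0)+\max(\delta_1',0).$$
It suffices to show that this bound is less than 1. This is clear if $\rho\le0$. Otherwise $0<\rho\le\delta_1'\le e-3$, so $e=4$.

Suppose $\rho<\delta_1'$. The outlying root then lies in the henselization of $L$, so $\delta_1'$ is an integer and equals 1. Pairing that root with one in the disc gives $\delta_2'\ge\rho+1$, a contradiction.

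So $\rho=\delta_1'$. No open disc of radius $\rho$ contains four roots, so there are two disjoint pairs of roots at distance $\rho$. Hence $2\rho\le\delta_2'<\frac45$, and the bound is $5\rho-1<1$.

*Step 3: the case $\delta_2'\ge\frac45$.* By (10) and (7),
$$5\lambda-5\mu\ge4-\frac{10}{p},\qquad8o+5\lambda+3\mu\le2+\frac2p.$$
Subtracting gives $8(o+\mu)\le\frac{12}{p}-2$. If $o+\mu>0$, then $p\le2$, and the only solution is $(p,o,\lambda,\mu)=(1,0,0,1)$. In that case $\beta=0$, $\gamma=1$ and $\|f\|_1\le2$, which gives 1 directly.

So assume $o=\mu=0$. Then $\lambda>0$, and the two inequalities give
$$(p,p\lambda)\in\{(2,1),(3,1),(4,2),(5,2)\}.$$
Since $d(u_0)\le0$ and $\beta=-\lambda<0$, subtracting a constant from $u$ makes $d(u)<0$.

We claim that $d(u)=-\lambda$. Otherwise $\lambda=2/p$ with $p\ge4$, and $d(u_0)=-1/p$. A Galois conjugation of Puiseux series then moves the open disc of radius $-1/p$ about $u_0$ to a disjoint disc. So at most half the roots of any $h\in k[u]$ lie in it. Each root outside it contributes at most $1/p$ to $d_0(h)-d(h)$. Thus (9) holds with $\frac3{2p}$ in place of $\lambda$, and (10) improves to $\delta_2'\le\lambda\le\frac12$. This contradiction proves the claim.

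We may therefore take $u_0=0$. Write $\lambda=l/q$ in lowest terms. Then $d=-\nu/q$ on $L$, $\gamma=l/q$, and $\|f\|_\gamma\le-2+2/q$. This is (8). ∎

## 6. Gluing

We now have a point $a$ satisfying (8), and all other points are good. If every point is good, take any $a$ and $(q,l)=(1,0)$. When $c=3$ we are in this last situation.

Using the coordinates at $a$, substitute
$$t\Omega=x^q,\qquad\Omega=y,\qquad U=x^lU_1,\qquad W=x^{-l}W_1,\qquad Z=x^{q-1}z.$$
Give $x,y,U_1,W_1$ the weights $1,\ q,\ 2q-l,\ cq+l$. The equation becomes $z^2=\Phi_1$, where $\Phi_1$ is a quintic in $W_1$ over the fraction field of $A=\mathbb C[x,y,U_1]$. It has weight $12q+2$ if $c=2$, and weight 16 if $c=3$.

For every height one prime $\mathfrak p$ of $A$ there is a homogeneous fraction $w_{\mathfrak p}$, of the weight of $W_1$, such that
$$\Phi_1\in A_{\mathfrak p}[W_1-w_{\mathfrak p}].$$
For $\mathfrak p=(x)$ this is (8). For $\mathfrak p=(y-\alpha x^q)$ with $\alpha\in\mathbb C$, it follows from goodness. No other prime occurs in a denominator, so we may take almost all $w_{\mathfrak p}$ to be zero.

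In particular the leading coefficient $\kappa$ of $\Phi_1$ lies in $A$. Its weight is $2q+2-5l$ if $c=2$, and 1 if $c=3$. In every case $\kappa$ is a nonzero polynomial of degree at most 4.

**Lemma 3.** *After a homogeneous translation of $W_1$, we have $\Phi_1\in A[W_1]$.*

*Proof.* Consider the graded reflexive $A$-module of rank two
$$\mathcal E=\bigcap_{\mathfrak p}\big(A_{\mathfrak p}+A_{\mathfrak p}(W_1-w_{\mathfrak p})\big).$$
Taking the coefficient of $W_1$ gives an exact sequence $0\to A\to\mathcal E\to J\to0$. The ideal $J$ lies in no prime of height one.

Let $\mathfrak q$ be a prime of height two. Then $\mathcal E_{\mathfrak q}$ is free, say on $\ell_1,\ell_2$. Write $\Phi_1=\sum h_i\ell_1^i\ell_2^{5-i}$. The $h_i$ lie in $A_{\mathfrak p}$ for each height one prime $\mathfrak p\subset\mathfrak q$, hence in $A_{\mathfrak q}$. So $\kappa\in J_{\mathfrak q}^5$. A nonzero polynomial of degree at most 4 cannot vanish to order 5, so $J\not\subset\mathfrak q$.

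Thus $A/J$ has finite length, and $\operatorname{Ext}^1(J,A)=\operatorname{Ext}^2(A/J,A)=0$. The sequence splits, so $J$ is reflexive and hence $J=A$. Any homogeneous element of $\mathcal E$ mapping to 1 is the required coordinate. ∎

Rename $U_1,W_1,\Phi_1$ as $u,w,f$. In the chart $x=1$, the forms
$$\frac{dy\wedge du\wedge dw}{z},\qquad y\,\frac{dy\wedge du\wedge dw}{z}$$
are a basis of $H^0(K)$. For $(q,l)=(1,0)$ we have a hypersurface of degree 14 or 16 as in Theorem B.

In the other cases, let $y^iu^jw^n$ be a monomial of $f(1,y,u,w)$.

* For $(3,1)$ we have $3i+5j+7n\le38$, so $i+2j+3n\le\frac37\cdot38<17$.
* For $(5,2)$ we have $5i+8j+12n\le62$, so $i+2j+3n\le\frac{62}4<17$.
* For $(2,1)$ we have $2i+3j+5n\le26$, so $i+2j+3n\le16$ except for $yu^8$ and $u^7w$.

If every monomial has $i+2j+3n\le16$, rehomogenize to degree 16 in $\mathbb P(1,1,2,3,8)$. Otherwise we have a hypersurface of degree 26 in $\mathbb P(1,2,3,5,13)$ whose equation contains $yu^8$ or $u^7w$. It also contains $xw^5$, since $\kappa\ne0$.

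## 7. Proof of Theorem B

Let $H$ be the hypersurface of degree 14, 16 or 26 obtained in §4 or §6. Put $q=1,1,2$ respectively. Then $\omega_H=\mathcal O(q)$, and its sections $x^q,y$ are regular on $X'$.

The polynomial $f$ is squarefree, since along a repeated factor one of these two forms would have a pole. So $H$ is normal, and the canonical ring $R=\bigoplus R_m$ of $X$ is contained in $\bigoplus H^0(mK_H)$. By (T4), $K_X^3\le K_H^3$, with equality exactly when $H$ is the canonical model.

**Degree 16.** Here $K_H^3=\frac13$, so $H$ is the canonical model by (T3).

**Degree 26.** Off the curve $x=y=0$, regular forms generate $\omega_H$, so $H$ is canonical there.

At the coordinate point of $w$, the term $xw^5$ gives the terminal singularity $\frac15(2,3,3)$. At the coordinate point of $u$, either of the terms $yu^8$, $u^7w$ gives the terminal singularity $\frac13(1,2,1)$.

At the other points of the curve, $uw\ne0$ and the ambient space is smooth. On $x=y=0$ we have
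$$f=u^2w(\alpha_1u^5+\alpha_2w^3),\qquad\partial f/\partial y=u^3(\alpha_3u^5+\alpha_4w^3),$$
with $(\alpha_1,\alpha_3)\ne(0,0)$. So $f$ has multiplicity at most 2 at these points, and $H$ is smooth or of type $cA$ there. Thus $H$ is the canonical model.

**Degree 14.** Here $K_H^3=\frac12$. Locally, $\omega_H$ is generated by $x$, $y$ and, where needed, $z/u^3$ or $z/w^3$. The last two forms are pulled back from local canonical forms on $\mathbb P(1,1,2,2)$, which has rational singularities. So all these generators are regular on a resolution. By Kempf's criterion [KM, §5.1], $H$ has rational singularities, and $\chi(\mathcal O_X)=\chi(\mathcal O_H)=-1$.

Now (T5) gives $P_2\ge4$, while $P_2\le h^0(2K_H)=5$. If $P_2=5$, regular forms generate $2K_H$, so $H$ is the canonical model.

Suppose $P_2=4$. Then $\frac13\le K_X^3<\frac12$, and after a change of coordinates $u\in R_2$. Formula (T5) for $m=2,3$ gives
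$$\sum b=10-P_3,\qquad K_X^3=2-\sum b+\sum\frac{b^2}{r}.$$
Since $P_3\le h^0(3K_H)=8$ and $b/r\le\frac12$, the sum $\sum b$ is 2 or 3.

*Suppose $\sum b=3$.* The bounds on $K_X^3$ force the basket $(1,2),(1,2),(1,3)$, and so $K_X^3=\frac13$. Since $P_3=7$, the space $R_3$ contains $\ell w$ for a nonzero linear form $\ell(x,y)$. The sections $x,y,u,\ell w$ define a map of degree 2 to $\mathbb P(1,1,2,3)$, and $K_X^3=2\,\mathcal O(1)^3$. By (T4) they have no common zero on the canonical model. That model is therefore a finite double cover of $\mathbb P(1,1,2,3)$, with canonical class pulled back from $\mathcal O(1)$. The branch divisor has degree 16 by the Hurwitz formula, so the canonical model is an $X_{16}$.

*Suppose $\sum b=2$.* We show that this is impossible. Here $P_3=8$, so $xw,yw\in R$. Since $K_X^3<\frac12$, every pair has $r\ge3b$, and (T5) gives $P_4=13$. The sections $x,y,u,xw,yw$ generate only 12 dimensions of $R_4$, so $R_4$ contains some nonzero $w(\alpha u+\alpha'w)$. If $\alpha'\ne0$, regular forms would generate $4K_H$, and $H$ would be canonical. Hence $uw\in R$.

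In general, if $xw^n,yw^n\in R$ for all $n\le s$, then $R$ contains all monomials $x^iy^{i'}u^jw^n$ with $n\le s(i+i')+j$. In each large degree, the omitted monomials fill a corner of the simplex of exponents, with edge ratios $\frac1{2s+1},\frac1{2s+1},\frac12$. Count the monomials in $R$ together with their products with one nonzero element of $R$ odd in $z$. This gives
$$K_X^3\ge\frac12\Big(1-\frac1{2(2s+1)^2}\Big).$$

With $s=1$ we get $\frac{17}{36}\le\sum b^2/r<\frac12$. The only basket with $\sum b=2$ in this range is $(1,3),(1,7)$. It has $K_X^3=\frac{10}{21}$ and $P_5=20=h^0(5K_H)$. So we may take $s=2$, which gives $K_X^3\ge\frac{49}{100}>\frac{10}{21}$, a contradiction.

This proves necessity in Theorem B. Conversely, in all three models the weight of $z$ exceeds $6q$. So no section of $6K_H$ involves $z$, and $\varphi_6$ is not birational. ∎

## 8. Proof of Theorem A

### Necessity

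Suppose $\varphi_6$ is not birational. By §2, $F$ is a $(1,2)$- or $(2,3)$-surface. It is birational to a general member of $|K_H|$, where $H$ now denotes the canonical model given by Theorem B.

For $X_{16}$, the dualizing sheaf of this member has only the sections $x^2,u$. For $X_{26}$ it has only $x^4,xu$. So in both cases $F$ is a $(1,2)$-surface. The curve $C$ has degree 16 in $\mathbb P(1,3,8)$, or degree 26 in $\mathbb P(1,5,13)$. Hence $\xi=\frac{16}{24}=\frac23$ or $\xi=2\cdot\frac{26}{65}=\frac45$, and (b) holds.

For $X_{14}$ we have $P_2=5$ and $D^2=K_H^3=\frac12$. If $F$ is a $(2,3)$-surface, (a) holds. Otherwise its canonical forms are $x^2$ and a linear combination of $u,w$. Then $C$ has degree 14 in $\mathbb P(1,2,7)$, so $\xi=1$ and (c) holds.

### Sufficiency

Let $K_0$ be the pullback to $F$ of the canonical divisor of its minimal model. We blow up $F$ freely. If $\Gamma$ had positive genus, $X\to\Gamma$ would be a morphism and $D=K_0$, which contradicts each of (a)–(c). So $\Gamma=\mathbb P^1$.

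Suppose $|mK-jF|$ has nonempty restriction to $F$, with moving part $M$. Then
$$(m+j)D-M-jK_0\quad\text{is }\mathbb Q\text{-effective}.\tag{11}$$
To see this, multiply $n\gg0$ sections of $mK-jF$ by a section of $nj(K+F)$. By (T2), the restrictions of these products have moving part $nM+njK_0$. On the other hand, every section of $n(m+j)K$ vanishes on $n(m+j)(K-\pi^*K_X)$. This proves (11). Taking $m=j=1$ shows that $2D-K_0$ is $\mathbb Q$-effective.

**Case (b).** Use the coordinates of §2. On $C$, sections of $6K$ divided by $\Omega^6$ are polynomials in $w$ and $v$. These two functions have poles of orders 2 and 5 at the single point at infinity. By (11), the pole order of such a polynomial is at most $6\xi<5$. So $v$ does not occur, and $\varphi_6$ is not birational.

For the other cases we use the following claim.

> *If $F$ carries a linear system with no fixed part, not composed with a pencil, whose general member $T$ satisfies $D\cdot T\le1$, then $\varphi_6$ is not birational.*

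Blow up so that the system is free. Since $F$ is not uniruled, $T^2\ge2$ and $T$ is irrational. Since $K_0\cdot T\le2D\cdot T\le2$, a pencil of canonical forms cuts a $g^1_2$ on $T$, and $K_0\cdot T=2$. By adjunction, $T$ has genus at least 3.

By (T2), the restriction of $|6K|$ to $T$ contains all sums of three members of this $g^1_2$, up to a fixed divisor. By (11), its moving part has degree at most 6. So that moving part lies in $|3g^1_2|$, which factors through the hyperelliptic map in genus at least 3. The claim follows.

**Case (a).** Take $T\in|K_0|$. Then $D\cdot T\le2D^2=1$, and the claim applies.

**Case (c).** Every irreducible curve $T$ in a covering family of $F$ has $D\cdot T\ge1$. Indeed, either $T$ is a member of $|C|$, or $2D\cdot T\ge C\cdot T\ge2$. So it suffices to find a linear system with at least three sections and $D$-degree at most 1, as such a system cannot be composed with a pencil.

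Let $r_{m,j}$ be the dimension of the restriction of $H^0(mK-jF)$ to $F$, so that $P_m=\sum_{j\ge0}r_{m,j}$. Intersecting (11) with $D$, and using $D\cdot K_0\ge\xi=1$, gives
$$D\cdot M\le\frac{m-j}{2}.$$
Hence $r_{m,j}=0$ for $j>m$, and $r_{m,j}\le1$ for $m-j\le1$.

If $m-j\le3$, then $M\cdot C\le2D\cdot M\le3$, so $M$ has at most two sections on $C$. Also $D\cdot(M-C)\le\frac12$, so $h^0(M-C)\le1$. Thus $r_{m,j}\le3$.

If $P_2=5$, then $r_{2,0}\ge3$ and $D\cdot M\le1$, as required.

If $P_4=14$, then $r_{4,0}\ge14-3-3-1-1=6$. Here $D\cdot M\le2$ and $M\cdot C\le4$, so $M$ has at most three sections on $C$. Hence $h^0(M-C)\ge3$ and $D\cdot(M-C)\le1$, as required. ∎

**Remark.** The third family is nonempty: $z^2=x^{26}+y^{13}+u^7w+xw^5$ is quasi-smooth, with two terminal singular points. For a general $X_{14}$, a general canonical divisor is a nodal surface of degree 14 in $\mathbb P(1,2,2,7)$, with $K^2=2$ and $p_g=3$. So case (a) occurs, which was left open in [CHP].
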